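\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\wti}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Stability of sine kernel asymptotics]{Stability of Sine Kernel Asymptotics via Liouville's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breuer, Last and Simon proved that sine kernel asymptotics of the Christoffel--Darboux kernel at a strong Lebesgue point pass to the second kind kernel and survive a change of boundary condition. We give a short proof from Bessel's inequality, a Wronskian identity and Liouville's theorem. It computes no integrals and uses neither transfer matrix estimates nor canonical systems. We also recover their theorems on $\ell^1$ and random perturbations, and show that these perturbations preserve the local density in the sine kernel.
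\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\mu$ is a probability measure on $\bbR$ whose support is compact and infinite, $w$ is the density of its absolutely continuous part, and
\[
F(z)=\int\frac{d\mu(t)}{t-z},\qquad z\in\bbC_+=\{\Ima z>0\},
\]
is its Stieltjes transform. The orthonormal polynomials of $\mu$ obey
\begin{equation}\label{rec}
zp_j(z)=a_{j+1}p_{j+1}(z)+b_{j+1}p_j(z)+a_jp_{j-1}(z),\qquad j\ge0,
\end{equation}
with $p_0=1$, $p_{-1}=0$, $a_0=1$, and bounded Jacobi parameters $a_j>0$, $b_j\in\bbR$. The polynomials of the second kind are
\begin{equation}\label{qdef}
q_j(z)=\int\frac{p_j(z)-p_j(t)}{z-t}\,d\mu(t).
\end{equation}
For $j\geq1$ they are orthonormal for a measure $\wti\mu$, whose density we call $\wti w$. The two families give the Christoffel--Darboux (CD) kernels
\[
K_n(z,\zeta)=\sum_{j=0}^{n-1}p_j(z)p_j(\zeta),\qquad
\wti K_n(z,\zeta)=\sum_{j=0}^{n-1}q_j(z)q_j(\zeta).
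\]

Our subject is the limit
\begin{equation}\label{sine}
\lim_{n\to\infty}\frac1nK_n\Big(x_0+\frac an,x_0+\frac bn\Big)
=\frac{\sin(\pi\rho(x_0)(b-a))}{\pi w(x_0)(b-a)},
\end{equation}
which governs the spacing of the zeros of $p_n$ near $x_0$ and is known for many measures (see, e.g., \cite{als,els,lub1,lub2}). Breuer, Last and Simon \cite{bls} asked whether it persists when the $b_j$ are perturbed. We use their terminology.

\begin{definition}\label{def}
A point $x_0$ is a \emph{strong Lebesgue point} of $\mu$ if $F(x_0+i0)=\lim_{\varepsilon\downarrow0}F(x_0+i\varepsilon)$ exists in $\bbC$, $x_0$ is a Lebesgue point of $w$, and
\[
\lim_{\varepsilon\downarrow0}\frac{\mu(x_0-\varepsilon,x_0+\varepsilon)}{2\varepsilon}=w(x_0)>0.
\]
\emph{Quasi universality} holds at $x_0$ if, in addition, there is a number $\rho(x_0)>0$ for which \eqref{sine} holds locally uniformly in $(a,b)\in\bbC^2$.
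\end{definition}

The aim of this paper is an elementary proof of the main theorem of \cite{bls}. As in that paper, the value at $x_0$ of the density of $\wti\mu$, or of a perturbed measure, means $\pi^{-1}$ times the imaginary part of its Stieltjes transform at $x_0+i0$.

\begin{theorem}[{\cite[Theorem 1.3]{bls}}]\label{second}
If quasi universality holds for $\mu$ at $x_0$, then $\wti w(x_0)>0$ and, locally uniformly in $(a,b)\in\bbC^2$,
\[
\lim_{n\to\infty}\frac1n\wti K_n\Big(x_0+\frac an,x_0+\frac bn\Big)
=\frac{\sin(\pi\rho(x_0)(b-a))}{\pi\wti w(x_0)(b-a)}.
\]
\end{theorem}

The same argument handles a change of boundary condition. A superscript $(\beta_1)$ marks the objects obtained on replacing $b_1$ by $b_1+\beta_1$.

\begin{theorem}[{\cite[Theorem 1.4]{bls}}]\label{rankone}
If quasi universality holds for $\mu$ at $x_0$ and $\beta_1\in\bbR$, then $w^{(\beta_1)}(x_0)>0$ and, locally uniformly in $(a,b)\in\bbC^2$,
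\[
\lim_{n\to\infty}\frac1nK^{(\beta_1)}_n\Big(x_0+\frac an,x_0+\frac bn\Big)
=\frac{\sin(\pi\rho(x_0)(b-a))}{\pi w^{(\beta_1)}(x_0)(b-a)}.
\]
\end{theorem}

Both theorems reduce to one fact, Lemma \ref{key}: the kernel formed from the polynomials $q_j+F(x_0+i0)p_j$, without complex conjugation, is $o(n)$. To prove it, we show that a certain quotient of limiting Wronskians has modulus at most $1$. In the closed lower half-plane this is automatic, and in the upper half-plane it follows from Bessel's inequality. The quotient is therefore constant, and it vanishes at one point. The form of the sine kernel plays no role in this argument.

\begin{remark}
We know of two earlier proofs. The one in \cite{bls} finds the limits of three Cauchy-type integrals of $K_n$, using tail estimates and arguments of Breuer and Strahov \cite{bs}, and cancels them by contour integration. It then reaches real $a,b$ through a transfer matrix estimate from \cite{als} and a theorem of Dombrowski \cite{dom}.

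The second is due to Eichinger, Luki\'c and Simanek \cite{els}. They obtain the asymptotics of the whole $2\times2$ matrix CD kernel from the existence of $F(x_0+i0)$ alone, and point out that Theorem \ref{second} follows at once. Their result, however, rests on the theory of canonical systems and de Branges' correspondence between Hamiltonians and Weyl functions. See \cite{breuer,elw} for more on that approach, and \cite{bes} for a quantitative treatment of Szeg\H o measures on the circle.
\end{remark}

\begin{remark}
The work closest to ours is \cite{els}. Lemma \ref{key} also follows from its results, so our contribution is the proof. Identifying subsequential limits from the fact that the rescaled $F$ tends to a constant is the strategy of \cite{els}; our Liouville argument takes the place of de Branges' uniqueness theorem. Normal families were brought to universality by Lubinsky \cite{lub2} and are used in \cite{bls}. Applying Weyl's bound \eqref{bessel} at a height matched to the length of the sum is the basic device of subordinacy theory \cite{gp,jl}. Joining bounds from the two half-planes is in the spirit of the theory of reflectionless operators \cite{rem}.
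\end{remark}

Theorem \ref{second} was applied in \cite[Theorems 1.5 and 1.6]{bls} to two kinds of infinite rank perturbation. We include direct proofs of these applications, with the added conclusion that $\rho$ does not change. For a bounded real sequence $\beta$, let $\mu^{(\beta)}$ be the measure with Jacobi parameters $\{a_j,b_j+\beta_j\}_{j\ge1}$.

\begin{theorem}\label{ell1}
Suppose quasi universality holds for $\mu$ at Lebesgue a.e.\ point of a set $A$, and $\sum_k|\beta_k|<\infty$. Then it holds for $\mu^{(\beta)}$, with the same $\rho(x)$, at Lebesgue a.e.\ $x\in A$.
\end{theorem}

\begin{theorem}\label{random}
Suppose quasi universality holds for $\mu$ at Lebesgue a.e.\ point of $A$. Let the $\beta_k$ be independent real random variables of mean zero such that
\begin{equation}\label{L2}
\sum_{k=1}^\infty\bbE(\beta_k^2)\big(|p_k(x)|+|p_{k-1}(x)|+|q_k(x)|+|q_{k-1}(x)|\big)^4<\infty
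\end{equation}
for Lebesgue a.e.\ $x\in A$. Then the conclusion of Theorem \ref{ell1} holds almost surely.
\end{theorem}

\begin{remark}
In particular, if $\rho$ agrees a.e.\ on $A$ with the density of states of $\mu$, then so does the local density of the perturbed measure. This point was left open in the remark following \cite[Theorem 1.6]{bls}.
\end{remark}

Section 2 collects a few standard facts. Theorems \ref{second} and \ref{rankone} are proved in Section 3. Section 4, on which those proofs do not depend, treats Theorems \ref{ell1} and \ref{random}.

\section{Preliminaries}

Call $u=(u_j)_{j\ge-1}$ a \emph{solution at $z$} if it satisfies the recursion \eqref{rec}. With $q_{-1}=-1$, both $p(z)=(p_j(z))$ and $q(z)=(q_j(z))$ are solutions at $z$. If $u$ is a solution at $z$, then $\ol u$ is a solution at $\ol z$. Put
\[
\|u\|_n^2=\frac1n\sum_{j=0}^{n-1}|u_j|^2,\qquad
W_n(u,v)=a_n(u_nv_{n-1}-u_{n-1}v_n).
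\]
For solutions $u$ at $z$ and $v$ at $\zeta$, the recursion gives $W_{j+1}-W_j=(z-\zeta)u_jv_j$. Summing yields the CD formula
\begin{equation}\label{green}
W_n(u,v)=W_0(u,v)+(z-\zeta)\sum_{j=0}^{n-1}u_jv_j.
\end{equation}
For any two sequences we also have
\begin{equation}\label{plucker}
|W_n(u,\ol v)|^2-|W_n(u,v)|^2=-W_n(u,\ol u)\,W_n(v,\ol v).
\end{equation}
This is the identity $|r-\ol s|^2-|r-s|^2=4\Ima r\Ima s$ for $r=u_n/u_{n-1}$ and $s=v_n/v_{n-1}$, with denominators cleared.

By \eqref{qdef}, $q_j(z)+F(z)p_j(z)=\int p_j(t)(t-z)^{-1}d\mu(t)$ is the $j$th Fourier coefficient of $(t-z)^{-1}$ in $L^2(d\mu)$. So Bessel's inequality reads
\begin{equation}\label{bessel}
\sum_{j=0}^\infty|q_j(z)+F(z)p_j(z)|^2\le\int\frac{d\mu(t)}{|t-z|^2}=\frac{\Ima F(z)}{\Ima z},\qquad z\in\bbC_+.
\end{equation}

If $F(x_0+i0)$ exists in $\bbC$, then
\begin{equation}\label{vitali}
F(x_0+a/n)\to F(x_0+i0)\quad\text{locally uniformly in }a\in\bbC_+.
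\end{equation}
Indeed, the analytic functions $(F(x_0+a/n)+i)^{-1}$ are bounded by $1$ and converge to a nonzero constant on the positive imaginary axis, so Vitali's theorem applies.

Since $q_0=0$ and $a_1q_1=1$, the polynomials $a_1q_1,a_1q_2,\dots$ are the orthonormal polynomials for the parameters $\{a_{j+1},b_{j+1}\}_{j\ge1}$, and $\wti\mu$ is $a_1^2$ times the corresponding probability measure. Orthogonal polynomials have only real zeros. Factoring them shows that, for real $x$ and $y$,
\begin{equation}\label{mono}
|p_j(x+iy)|\text{ and }|q_j(x+iy)|\text{ are nondecreasing functions of }|y|.
\end{equation}

It remains to record the densities. By Fatou's theorem, $\pi^{-1}\Ima F(x+i0)$ equals the symmetric derivative of $\mu$ wherever the latter exists. The coefficient stripping formula \cite[Section 3.2]{simon} says that the Stieltjes transform of $\wti\mu$ is $b_1-z-1/F(z)$. As $\wti\mu$ does not depend on $b_1$, this also gives $1/F^{(\beta_1)}=1/F+\beta_1$. Hence at a strong Lebesgue point $x_0$, with $\eta=F(x_0+i0)$,
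\begin{equation}\label{weights}
\Ima\eta=\pi w(x_0)>0,\qquad
\wti w(x_0)=\frac{w(x_0)}{|\eta|^2},\qquad
w^{(\beta_1)}(x_0)=\frac{w(x_0)}{|1+\beta_1\eta|^2}.
\end{equation}

\section{Proof of Theorems \ref{second} and \ref{rankone}}

In this section we translate $\mu$ so that $x_0=0$. ``Locally bounded'' means bounded on compact sets, uniformly in $n$.

\begin{lemma}\label{key}
Suppose that $\eta=F(0+i0)$ exists and lies in $\bbC_+$, and that $\|p(a/n)\|_n$ is locally bounded in $a\in\bbC$. Let $\varphi_j=q_j+\eta p_j$. Then
\[
G_n(a,b):=\frac1n\sum_{j=0}^{n-1}\varphi_j(a/n)\,\varphi_j(b/n)\to0
\]
locally uniformly in $(a,b)\in\bbC^2$.
\end{lemma}

\begin{proof}
For $a\in\bbC_+$, \eqref{bessel} and the triangle inequality give
\begin{equation}\label{main}
\|\varphi(a/n)\|_n\le\Big(\frac{\Ima F(a/n)}{\Ima a}\Big)^{1/2}+|F(a/n)-\eta|\,\|p(a/n)\|_n.
\end{equation}
By \eqref{vitali}, the right side tends to $(\Ima\eta/\Ima a)^{1/2}$ locally uniformly in $\bbC_+$. So for each $R>0$, $\|q(a/n)\|_n$ is bounded on the top side of the square $|\Rea a|,|\Ima a|\le R$, and by \eqref{mono} on the whole square. Thus $\|\varphi(a/n)\|_n$ is locally bounded in $\bbC$. By Cauchy--Schwarz, the entire functions $G_n$ and
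\[
H_n(a,b):=\frac1n\sum_{j=0}^{n-1}\varphi_j(a/n)\,\ol{\varphi_j(\ol b/n)}
\]
are locally bounded in $\bbC^2$. By Montel's theorem, it suffices to show that $G=0$ whenever $(G_n,H_n)\to(G,H)$ locally uniformly along a subsequence.

Fix $b\in\bbR$. For $a\in\bbC$ let $u=\varphi(a/n)$ and $v=\varphi(b/n)$. Since $u_0=v_0=\eta$ and $u_{-1}=v_{-1}=-1$, \eqref{green} gives
\begin{align*}
W_n(u,v)&=(a-b)G_n(a,b), & W_n(u,\ol v)&=(a-b)H_n(a,b)-2i\Ima\eta,\\
W_n(v,\ol v)&=-2i\Ima\eta, & W_n(u,\ol u)&=-2i\big(\Ima\eta-\|u\|_n^2\Ima a\big).
\end{align*}
Therefore, by \eqref{plucker},
\[
|W_n(u,\ol v)|^2-|W_n(u,v)|^2=4\Ima\eta\,\big(\Ima\eta-\|\varphi(a/n)\|_n^2\Ima a\big).
\]
If $\Ima a\le0$, the right side is positive. If $\Ima a>0$, its $\liminf$ is nonnegative by \eqref{main}. Passing to the limit,
\[
|(a-b)G(a,b)|\le|(a-b)H(a,b)-2i\Ima\eta|\qquad\text{for all }a\in\bbC.
\]
The entire function of $a$ on the right is nonzero at $a=b$, so its zeros are isolated. Hence
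\[
a\mapsto\frac{(a-b)G(a,b)}{(a-b)H(a,b)-2i\Ima\eta}
\]
extends to a bounded entire function. It vanishes at $a=b$, so by Liouville's theorem it vanishes identically. Thus $G(a,b)=0$ for all $a\in\bbC$ and $b\in\bbR$, and $G=0$ by analyticity in $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Let $k_n$, $\wti k_n$ and $m_n$ be $1/n$ times the values at $(z,\zeta)=(a/n,b/n)$ of $K_n$, $\wti K_n$ and $\sum_{j=0}^{n-1}\big(p_j(z)q_j(\zeta)+q_j(z)p_j(\zeta)\big)$. By \eqref{sine}, $\|p(a/n)\|_n^2=k_n(a,\ol a)$ is locally bounded, so Lemma \ref{key} applies. The $p_j$ and $q_j$ have real coefficients, so expanding $G_n(a,b)$ and $\ol{G_n(\ol a,\ol b)}$ gives
\[
\wti k_n+\eta\,m_n+\eta^2k_n\to0,\qquad
\wti k_n+\ol\eta\,m_n+\ol\eta^{\,2}k_n\to0
\]
locally uniformly. As $\eta\ne\ol\eta$, we can solve for $m_n$ and $\wti k_n$:
\begin{equation}\label{solved}
m_n=-2(\Rea\eta)\,k_n+o(1),\qquad\wti k_n=|\eta|^2k_n+o(1).
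\end{equation}
By \eqref{sine} and \eqref{weights}, the second relation is the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rankone}]
For real $s,t$, \eqref{solved} shows that the rescaled kernel formed from the polynomials $sp_j+tq_j$ is
\begin{equation}\label{combo}
s^2k_n+st\,m_n+t^2\wti k_n=|s-t\eta|^2k_n+o(1),
\end{equation}
locally uniformly. We have $p_j^{(\beta_1)}=p_j-\beta_1q_j$ for $j\geq0$, because the two sides agree for $j=0,1$ and obey the same recursion afterwards. Take $s=1$ and $t=-\beta_1$, and use \eqref{sine} and \eqref{weights}.
\end{proof}

\section{Proofs of Theorems \ref{ell1} and \ref{random}}

Like \cite{bls}, which draws here on \cite{kls,bl}, we use variation of parameters. We apply it at the complex points $x+a/n$, in a matrix form similar to that of \cite{als,breuer}, so that the two kernels can be compared directly.

Fix $x\in\bbR$. Consider the row vectors $r_j(z)=(p_j(z),q_j(z))$, write $r_j=r_j(x)$, and define the $2\times2$ matrices
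\[
N_j=\begin{pmatrix}-q_j(x)\\ p_j(x)\end{pmatrix}r_j.
\]
Then $r_jN_j=0$, $N_j^2=0$ and $\|N_j\|=|r_j|^2$. Also $a_{j+1}r_{j+1}N_j=r_j$, because $W_{j+1}(q(x),p(x))=1$ by \eqref{green}. The polynomials of $\mu^{(\beta)}$ are given by
\begin{equation}\label{vop}
r_j^{(\beta)}(z)=r_jS_j,\qquad S_0=I,\quad S_{j+1}=\big(I+(z-x-\beta_{j+1})N_j\big)S_j.
\end{equation}
To check this, put $y_j=r_jS_j$ and $y_{-1}=r_{-1}$. Then $y_{j-1}=r_{j-1}S_j$ for $j\ge0$, and so
\begin{align*}
a_{j+1}y_{j+1}&=a_{j+1}r_{j+1}S_j+(z-x-\beta_{j+1})y_j\\
&=(z-b_{j+1}-\beta_{j+1})y_j-a_jy_{j-1}.
\end{align*}
This is the perturbed recursion, with the correct initial values. At $z=x$, the matrix $S_j$ becomes
\[
U_j=(I-\beta_jN_{j-1})\cdots(I-\beta_1N_0),
\]
which is real and has determinant $1$.

Call $x$ \emph{typical} for a measure if it meets all the requirements for a strong Lebesgue point, except that the density may vanish at $x$. By the theorems of Lebesgue and Fatou, Lebesgue a.e.\ point is typical.

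\begin{lemma}\label{pert}
Suppose that quasi universality holds for $\mu$ at $x$, that $x$ is typical for $\mu^{(\beta)}$, and that $U=\lim_jU_j$ exists. Then quasi universality holds for $\mu^{(\beta)}$ at $x$, with the same $\rho(x)$.
\end{lemma}

\begin{proof}
Let $z=x+a/n$, with $a$ in a fixed compact set. All estimates below are uniform in $a$. By \eqref{sine} and Theorem \ref{second}, the averages $\frac1n\sum_{j<n}|r_j|^2$ are bounded. Consequently
\begin{equation}\label{cesaro}
\frac1n\sum_{j=0}^{n-1}\varepsilon_j|r_j|^2\to0\quad\text{whenever }\varepsilon_j\to0.
\end{equation}

Let $T_j$ be the matrix $S_j$ for $\beta=0$, so that $r_j(z)=r_jT_j$. Put $D_j=U_jU^{-1}$, which tends to $I$, and define $R_j$ by $S_j=D_jR_jU$. Since $N_j^2=0$, the factor in \eqref{vop} equals $(I-\beta_{j+1}N_j)(I+\frac anN_j)$. Hence $T_0=R_0=I$ and
\[
T_{j+1}=\Big(I+\frac anN_j\Big)T_j,\qquad
R_{j+1}=\Big(I+\frac anD_j^{-1}N_jD_j\Big)R_j.
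\]
Here $\|D_j^{-1}N_jD_j-N_j\|\le\varepsilon_j|r_j|^2$ with $\varepsilon_j\to0$. Since $\|I+B\|\le e^{\|B\|}$, every product of consecutive factors with indices below $n$, in either recursion, is bounded independently of $n$. Replacing the factors one at a time, we get
\[
\max_{j\le n}\|R_j-T_j\|\le\frac Cn\sum_{k=0}^{n-1}\varepsilon_k|r_k|^2\to0.
\]
Now $r_j^{(\beta)}(z)-r_j(z)U=r_j\big((D_j-I)R_j+R_j-T_j\big)U$. Writing $U=\left(\begin{smallmatrix}s&s'\\t&t'\end{smallmatrix}\right)$ and using \eqref{cesaro} again, we obtain
\begin{equation}\label{close}
\|(p^{(\beta)}-sp-tq)(z)\|_n\to0,\qquad\|(q^{(\beta)}-s'p-t'q)(z)\|_n\to0.
\end{equation}
Let $\eta=F(x+i0)$. By \eqref{close}, Cauchy--Schwarz and \eqref{combo},
\begin{equation}\label{pertlimit}
\frac1nK_n^{(\beta)}\Big(x+\frac an,x+\frac bn\Big)\to|s-t\eta|^2\,\frac{\sin(\pi\rho(x)(b-a))}{\pi w(x)(b-a)}.
\end{equation}
Note that $s-t\eta\ne0$, since $(s,t)$ is real and nonzero.

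It remains to show that $w^{(\beta)}(x)=w(x)/|s-t\eta|^2$. Let $\theta=F^{(\beta)}(x+i0)$ and $c=s'+\theta s-\eta(t'+\theta t)$. By \eqref{close},
\[
\big\|\big((q^{(\beta)}+\theta p^{(\beta)})-(t'+\theta t)(q+\eta p)-cp\big)(z)\big\|_n\to0.
\]
Take $a=iy$ with $y>0$. Inequality \eqref{main} uses only \eqref{bessel}, so it applies both to $q+\eta p$ and to $q^{(\beta)}+\theta p^{(\beta)}$. In each case its last term tends to $0$, by \eqref{sine} and \eqref{pertlimit}. Together with \eqref{mono}, this gives
\begin{align*}
|c|\Big(\frac{\rho(x)}{w(x)}\Big)^{1/2}=\lim_{n\to\infty}\|cp(x)\|_n
&\le\limsup_{n\to\infty}\|cp(x+iy/n)\|_n\\
&\le\frac{(\Ima\theta)^{1/2}+|t'+\theta t|(\Ima\eta)^{1/2}}{y^{1/2}}.
\end{align*}
Letting $y\to\infty$ shows that $c=0$, that is, $\theta=(t'\eta-s')/(s-t\eta)$. Since $st'-s't=1$,
\[
\pi w^{(\beta)}(x)=\Ima\theta=\frac{\Ima\eta}{|s-t\eta|^2}=\frac{\pi w(x)}{|s-t\eta|^2}>0.
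\]
So $x$ is a strong Lebesgue point of $\mu^{(\beta)}$, and \eqref{pertlimit} is the required limit.
\end{proof}

By the lemma, both theorems follow once $U_j$ is shown to converge for a.e.\ $x\in A$.

\begin{proof}[Proof of Theorem \ref{ell1}]
We have $\int p_j^2w\,dx\le1$ and $\int q_j^2\wti w\,dx\le1$, so $\sum_j|\beta_{j+1}|(p_j^2w+q_j^2\wti w)$ is integrable and hence finite a.e. By \eqref{weights}, $w$ and $\wti w$ are positive a.e.\ on $A$. Thus $\sum_j|\beta_{j+1}|\,\|N_j\|<\infty$ for a.e.\ $x\in A$, and at such $x$ the product $U_j$ converges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
Let $E$ be the Borel set on which \eqref{L2} holds. We may assume that it is nonempty, since otherwise $A$ is null. Fix $x\in E$. Because $W_k(q(x),p(x))=1$ and the $a_k$ are bounded, the factors multiplying $\bbE(\beta_k^2)$ in \eqref{L2} are bounded away from $0$. So $\beta\in\ell^2$ almost surely, and $\mu^{(\beta)}$ is defined.

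The matrix $U_j$ depends only on $\beta_1,\dots,\beta_j$, and $U_{j+1}=U_j-\beta_{j+1}N_jU_j$. Hence $(U_j)$ is a martingale and, in the Hilbert--Schmidt norm,
\[
\bbE\|U_{j+1}\|_2^2\le\big(1+\bbE(\beta_{j+1}^2)|r_j|^4\big)\,\bbE\|U_j\|_2^2.
\]
By \eqref{L2} this martingale is bounded in $L^2$, so it converges almost surely. By Fubini's theorem, almost surely $U_j$ converges for a.e.\ $x\in E$, and therefore for a.e.\ $x\in A$.
\end{proof}

\end{document}
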